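\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Fresnel's law for surface electrons: Direction and contrast of standing waves refracted at a Moir\'e edge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The standing waves that leave a Moir\'e-patterned island in scanning tunneling microscopy images are shown to obey Snell's law at every energy above a geometric threshold. The proof covers any absorbing overlayer that is quasiperiodic along its edge, and needs neither a band gap nor a smooth step. The far-field contrast is set by a single retroreflection amplitude and has a sharp universal upper bound. For weak stripes, as in NaCl/Cu(111), the wave is obtained in closed form across the band gap, from the near zone to the far field. Its height measures the transmission probability of the step.
\end{abstract}

\maketitle

Step edges on close-packed noble-metal surfaces act as mirrors for the two-dimensional electron gas (2DEG) of the surface state, and scanning tunneling microscopy (STM) shows the resulting standing waves directly~\cite{Crommie,Hasegawa,Buergi}. Repp, Meyer, and Rieder found that an edge can also refract such waves~\cite{Repp}. At a bias just below the Moir\'e-induced band gap of NaCl/Cu(111), the oblique fringes on an island continue onto the clean copper at the angle given by Snell's law. Electron refraction has since been measured in transport across graphene junctions~\cite{Lee,Chen} and simulated for beams crossing the edge of a Ag layer on Cu(111)~\cite{Fattah}. These studies follow electron rays or beams. The theory of STM images, for its part, has given the decay of standing waves for general band structures~\cite{Biswas,Liu}, but for edges that conserve the parallel momentum and hence produce only parallel fringes. To our knowledge, neither the range of validity of Snell's law in an STM image nor the contrast of the refracted wave has been derived.

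Three obstacles stand in the way. First, the tip records the local density of states (LDOS), to which electrons of all directions contribute. Matching one wave across the step therefore does not explain why one direction stands out. Second, incommensurate growth makes the edge quasiperiodic in general. The angles at which some diffraction order becomes grazing (the Wood anomalies) are then dense, and the smoothness required by the usual stationary-phase argument is lost. Third, scattering by the Moir\'e pattern cannot be treated in finite order near the gap, where the experiment was done.

Here we overcome all three. We prove Snell's law for the LDOS at all energies above threshold, determine the largest possible far-field contrast, and derive the counterpart of Fresnel's formula for the refracted fringe. The work is purely analytical, and we make the usual assumption that d$I$/d$V$ is proportional to the LDOS.

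The clean surface occupies $x>0$ and has effective mass $m_1$. With $\hbar^2/2m_1=1$ and the energy $E=k^2$ counted from its band minimum, the Hamiltonian is
\begin{equation}
H=-\nabla\cdot a\nabla+V+w(y)\,\delta(x),
\end{equation}
where $a=1$ and $V=0$ for $x>0$. For $x<0$ the inverse mass $a$ lies between two positive constants, and $V$ is bounded. The states of the overlayer have a finite lifetime, $\mathrm{Im}\,V\le-\Gamma<0$. The barrier $w$ is bounded, with $\mathrm{Im}\,w\le0$. All coefficients are periodic or quasiperiodic in $y$ and otherwise arbitrary, so that kinks and corrugations of the step can be placed in $x<0$. The letters $g$ and $h$ denote integer combinations of the basic wave numbers along the edge. On the clean side we write the LDOS as
\begin{equation}
\frac{\rho(x,y)}{\rho_0}=1-J_0(2kx)+\mathrm{Re}\sum_g A_g(x)\,e^{igy},
\label{rho}
\end{equation}
where $\rho_0=1/4\pi$. The first two terms describe a hard wall, and the $A_g$ are the remaining Fourier components of the diagonal Green function. For $g\ne0$, $|A_g|$ is the contrast of an oblique fringe.

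Our first result holds for every overlayer of this kind. If $0<|g|<2k$, then for $x\to\infty$
\begin{align}
A_g(x)={}&r_g\sqrt{\frac{\cos\alpha}{\pi kx}}\;e^{i(2kx\cos\alpha-\pi/4)}\nonumber\\
&+O(x^{-2/3}\ln x),
\label{snell}
\end{align}
with
\begin{equation}
\sin\alpha=g/2k,\qquad |r_g|\le1 .
\label{angle}
\end{equation}
Here $r_g$ is the amplitude with which the edge returns the wave $-k(\cos\alpha,\sin\alpha)$ exactly in the direction it came from. If $|g|>2k$, then $A_g=O(\exp[-x\sqrt{|g|(|g|-2k)}])$, which is the counterpart of total reflection.

A Moir\'e pattern of period $\Lambda$ has a wave vector $\mathbf Q=(Q_x,g)=Q(\cos\beta,\sin\beta)$ with $Q=2\pi/\Lambda$. Equation~(\ref{angle}) then reads
\begin{equation}
\frac{\sin\alpha}{\sin\beta}=\frac{\lambda_1}{\lambda_2},\qquad
\lambda_1=\frac{2\pi}{k},\quad \lambda_2=2\Lambda .
\end{equation}
This is the law observed in Ref.~\cite{Repp}. It now applies to every harmonic of the pattern and at every energy $E>g^2/4$, whether or not a gap exists.

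To prove these statements, we use the lifting method for quasiperiodic media~\cite{Joly,Weinstein}. For each $q$ we consider waves $u=\sum_hu_h(x)e^{i(q+h)y}$ in $x<0$. We denote the mean over $y$ by $\langle\cdot\rangle$ and set $\|u\|_0^2=\int_{x<0}\langle|u|^2\rangle dx$ and $\|u\|^2=\|u\|_0^2+\|\nabla u\|_0^2$. Let $p(t)=\sqrt{k^2-t^2}$, positive or positive imaginary. Matching to outgoing waves in $x>0$ leads to the form
\begin{align}
B_q(u,v)={}&\int_{x<0}\langle a\nabla u\cdot\nabla\bar v+(V-E)u\bar v\rangle\,dx\nonumber\\
&+\langle wu\bar v\rangle_{x=0}-i\sum_hp(q+h)\,u_h(0)\bar v_h(0).\nonumber
\end{align}
Below, $C$ and $c$ are positive constants independent of $q$ and $x$. The inequality
\[
\sum_h\sqrt{1+(q+h)^2}\,|u_h(0)|^2\le\|u\|^2
\]
shows that $|B_q(u,v)|\le C\|u\|\|v\|$. Since $\langle|u|^2\rangle_{x=0}\le2\|u\|_0\|u\|$, we also have $\mathrm{Re}\,B_q(u,u)\ge c\|u\|^2-C\|u\|_0^2$. Absorption gives $-\mathrm{Im}\,B_q(u,u)\ge\Gamma\|u\|_0^2$, and together these imply $|B_q(u,u)|\ge c\|u\|^2$. By the Lax-Milgram theorem there is a unique $u$ with
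\begin{equation}
B_q(u,v)=\bar v_0(0)\quad\text{for all }v .
\label{source}
\end{equation}
Its edge values $\gamma_h(q)=u_h(0)$ satisfy $\sum_h|\gamma_h(q)|^2\le C$. An incoming wave $e^{iqy-ip(q)x}$ produces the field $-2ip(q)u$ in the overlayer. Hence
\begin{equation}
r_g=-2ip\,\gamma_g(-g/2),
\end{equation}
where $p$ without argument stands for $p(g/2)=k\cos\alpha$. Summing over all $q$ gives the exact representation~\cite{lift}
\begin{equation}
A_g(x)=\frac{2}{i\pi}\int_{-\infty}^{\infty}\gamma_g(s-g/2)\,e^{i\Phi(s)x}\,ds,
\label{exact}
\end{equation}
with $\Phi(s)=p(s-g/2)+p(s+g/2)$.

The bound on $r_g$ expresses flux conservation. The imaginary part of Eq.~(\ref{source}) with $v=u$ yields
\begin{equation}
\Gamma\|u\|_0^2+\sum_h\mathrm{Re}\,p(q+h)\,|\gamma_h|^2\le\mathrm{Im}\,\gamma_0 .
\label{flux}
\end{equation}
At $q=-g/2$ the orders $0$ and $g$ have the same normal wave number $p$. Thus $p|\gamma_g|^2\le|\gamma_0|-p|\gamma_0|^2\le1/4p$, that is, $|r_g|\le1$.

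For $|g|>2k$, the function $\mathrm{Im}\,\Phi$ is concave between the two intervals in which one of the waves propagates, and it increases with $|s|$ elsewhere. Its minimum is therefore $\sqrt{(|g|-k)^2-k^2}$. As it grows linearly for large $|s|$, the exponential bound follows from Eq.~(\ref{exact}).

For $|g|<2k$, put $s_0=k-|g|/2$. Outside $[-s_0,s_0]$ we have $\mathrm{Im}\,\Phi\ge\sqrt{2k(|s|-s_0)}$, so this region contributes $O(x^{-2})$. Inside, $\Phi$ is real and even, with $\Phi''\le-2/k$ and
\begin{equation}
\Phi(s)=2p-\frac{s^2}{k\cos^3\alpha}+O(s^4).
\label{phase}
\end{equation}
If $\gamma_g$ is replaced by its value at $s=0$, ordinary stationary phase gives the first term of Eq.~(\ref{snell}) with an error $O(1/x)$. It remains to show that the dense Wood anomalies cannot add a term of order $x^{-1/2}$.

To this end we note that $|p'(t)|\le C(1+||t|-k|^{-1/2})$. On any interval of length $L\le1$, the total variation of $p$ is therefore at most $C\sqrt L$. Let $q$ range over such an interval starting at $q_0$, and identify the functions $u_h$ for different $q$. The difference $\delta B=B_q-B_{q_0}$ has norm $O(\sqrt L)$, and the resolvent identity gives
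\[
\gamma_g(q)=b(q)+O(L),\quad b(q)=\gamma_g(q_0)-\delta B(u,v).
\]
Here $u$ solves Eq.~(\ref{source}) at $q_0$, and $v$ solves the adjoint problem with its source in the order $g$. The term $\delta B(u,v)$ consists of a polynomial in $q-q_0$ with bounded coefficients and of the sum
\[
-i\sum_h[p(q+h)-p(q_0+h)]\,u_h(0)\bar v_h(0).
\]
Because $\sum_h|u_h(0)v_h(0)|\le C$, the total variation of $b$ is $O(\sqrt L)$, however many anomalies the interval contains.

We now cut $0\le s\le s_0$ into equal intervals of length $L\simeq x^{-2/3}$ and use the corresponding $b$ on each. The jumps of $b$ between intervals are $O(L)$. By van der Corput's estimates~\cite{Stein}, $I(s)=\int_s^{s_0}e^{i\Phi x}ds'$ obeys $|I(s)|\le C\min(x^{-1/2},1/xs)$. An integration by parts then bounds the error made in freezing $\gamma_g$ by
\[
CL+\int|I|\,|db|\le CL+C\sqrt L\Big(\frac1{\sqrt x}+\sum_{j=1}^{s_0/L}\frac1{xjL}\Big).
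\]
This is $O(x^{-2/3}\ln x)$. Negative $s$ are treated in the same way, which completes the proof of Eq.~(\ref{snell}).

The strength of the fringe depends on the overlayer. To model the stripes seen on NaCl we take a constant $w$ and, for $x<0$,
\begin{equation}
a=\mu=m_1/m_2,\quad V=\Delta-i\Gamma+2U\cos(\mathbf Q\cdot\mathbf r).
\end{equation}
Here $m_2$ is the mass of the interface state, $\Delta$ is its band shift, and $U>0$. The stripes are oblique, with $Q_x>0$ and $0<|g|<2k$. We define
\begin{align}
P(t)&=\sqrt{(E-\Delta+i\Gamma)/\mu-t^2},\quad\mathrm{Im}\,P>0,\nonumber\\
N(t)&=p(t)+\mu P(t)+iw .\nonumber
\end{align}
Choosing $\bar v=e^{-iP(q+h)x-i(q+h)y}$ in Eq.~(\ref{source}) gives the exact relation
\begin{align}
-iN(q+h)\gamma_h={}&\delta_{h0}-U\int_{-\infty}^0e^{-iP(q+h)x}\nonumber\\
&\times\big(e^{iQ_xx}u_{h-g}+e^{-iQ_xx}u_{h+g}\big)dx .
\label{channel}
\end{align}
At fixed $\Gamma$ and $E$, the solution differs by $O(U)$ from the unmodulated wave $u_0=ie^{-iP(q)x}/N(q)$. Inserting this wave, we obtain
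\begin{equation}
r_{\pm g}=\frac{2pU}{N^2\,(2P\mp Q_x)}+O(U^2),
\label{born}
\end{equation}
with $N$ and $P$ taken at $g/2$. Weak stripes thus produce a refracted fringe at every energy above threshold. They also produce a mirror fringe at the angle $-\alpha$, which looks like negative refraction.

Equation~(\ref{born}) fails at the band gap, which for weak stripes is centered at $E_B=\Delta+\mu Q^2/4$ and has the width $2U$. To resolve the gap we let $U\to0$ at fixed
\[
\eta=(E-E_B+i\Gamma)/U,\qquad\mathrm{Im}\,\eta>0 .
\]
We assume that $E_B>g^2/4$ and that the unmodulated edge binds no state at $E_B$~\cite{bound}. Our second result is that, uniformly for all $x\ge1/k$,
\begin{align}
A_g(x)={}&\tau F(x)\sqrt{\frac{\cos\alpha}{\pi k}}\;e^{i(2kx\cos\alpha-\pi/4)}\nonumber\\
&+O(U|\ln U|),
\label{fresnel}
\end{align}
where
\begin{gather}
F(x)=-i\int_0^\infty\frac{J_1(\xi)\,e^{i\eta\xi}}{\xi\sqrt{x+\ell\xi}}\,d\xi ,\label{profile}\\
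\tau=\frac{2\mu pQ_x}{(p+\mu Q_x/2+iw)^2},\qquad
\ell=\frac{\mu k\cos^3\alpha}{U\cos^2\beta}.
\end{gather}
For $x$ up to order $\ell$ the leading term scales as $\sqrt U$, whereas every other oblique fringe, including the mirror fringe, is $O(U)$. The far-field amplitude is
\begin{equation}
r_g=\tau X(\eta)+O(U),
\label{darwin}
\end{equation}
where $X(\eta)$ is the root of $X+1/X=2\eta$ with $|X|<1$.

Both factors have a simple meaning. The modulus $|\tau|$ is the probability $T$ that an electron incident at the angle $\alpha$ crosses the unmodulated step. The function $X$ is Darwin's reflection amplitude, and $J_1(\xi)/\xi$ is the associated kernel. Both are known from the dynamical theory of x-ray diffraction~\cite{Darwin,Kohn}, from which we borrow the two-wave ansatz used below.

For the derivation we first need bounds whose constants do not depend on $U$. By assumption $|N(t)|\ge c$, and $\mathrm{Im}\,P(t)\ge cU$ for all real $t$. The Schwarz inequality in Eq.~(\ref{channel}) gives $|\gamma_h|\le C(1+\sqrt U\|u\|_0)$, while Eq.~(\ref{flux}) gives $U\|u\|_0^2\le C|\gamma_0|$. It follows that
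\begin{equation}
\|u\|_0\le C/\sqrt U,\qquad|\gamma_h(q)|\le C
\label{apriori}
\end{equation}
for all $q$ and $h$.

These bounds allow us to control any trial wave $f$. Let $u'$ solve Eq.~(\ref{source}) at $-q-h$. The symmetry of $B$ gives $B_q(f,\overline{u'})=f_h(0)$. For $f=u$ this yields the reciprocity relation $\gamma_h(q)=\gamma_h(-q-h)$. In general it shows that $f_h(0)-\gamma_h(q)=B_q(f-u,\overline{u'})$, which is the residual of $f$ integrated against $u'$. The residual consists of $(H-E)f$ in $x<0$ and of the edge terms
\[
S_{h'}=\mu\,\partial_xf_{h'}(0)+[w-ip(q+h')]f_{h'}(0)-\delta_{h'0}.
\]
Suppose that $(H-E)f$ is a sum of a fixed number of plane waves that have amplitudes at most $\epsilon$ and decay at least like $e^{cUx}$. Then Eq.~(\ref{apriori}) implies
\begin{equation}
|\gamma_h(q)-f_h(0)|\le C\Big(\epsilon/U+\sum_{h'}|S_{h'}|\Big).
\label{error}
\end{equation}

We build $f$ from a few primary plane waves. For the wave vector $\boldsymbol\kappa=(\kappa_x,t)$, the unmodulated $H-E$ acts as the factor $D(\boldsymbol\kappa)=\mu[\kappa_x^2-P(t)^2]$, and the edge operator acts as $-i[N(t)-\mu P(t)-\mu\kappa_x]$. To each primary wave we add the satellites $\boldsymbol\kappa\pm\mathbf Q$ with the relative amplitudes $-U/D(\boldsymbol\kappa\pm\mathbf Q)$, unless they are primary waves themselves. The satellites cancel the nonresonant terms of order $U$. If their denominators stay away from zero, they leave $O(U^2)$ in $\epsilon$ and $O(U)$ in the edge terms.

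Let $q=s-g/2$, and fix a small $s_1>0$. For $|s|\ge s_1$, a single primary wave $\boldsymbol\kappa=(-P(q),q)$ with amplitude $i/N(q)$ suffices. At $U=0$ its denominators are $\mu(Q^2\pm2\boldsymbol\kappa\cdot\mathbf Q)$. If $P(q)$ is imaginary, they are not real. If $P(q)$ is real, then $|\boldsymbol\kappa|=Q/2$ and $\kappa_x\le0$, so one of them vanishes only at $\boldsymbol\kappa=-\mathbf Q/2$, that is, at $s=0$. For large $|q|$ they grow linearly, as does the edge operator. Equation~(\ref{error}) thus gives $\gamma_h(q)=O(U)$ for $h\ne0$, uniformly for $|s|\ge s_1$. By reciprocity this extends to all $q$ unless $h=g$. Since $\int|e^{i\Phi x}|ds$ is bounded for $x\ge1/k$, we conclude that $A_h=O(U)$ for $h\ne0,g$. The region $|s|\ge s_1$ likewise contributes only $O(U)$ to $A_g$.

For $|s|<s_1$, write $P_\pm$ and $N_\pm$ for the values at $s\pm g/2$, and set
\begin{gather}
\zeta=\frac{\mu Q_x}{2U}(P_++P_--Q_x),\qquad X=X(\zeta),\nonumber\\
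\sigma=\frac{UX}{\mu Q_x},\qquad Y=\frac{Q_xX}{Q_x+P_+-P_-+\sigma}.\nonumber
\end{gather}
We take three primary waves. These are the entering wave $\boldsymbol\kappa_1=(\sigma-P_-,q)$, the Bragg wave $\boldsymbol\kappa_2=\boldsymbol\kappa_1+\mathbf Q$, and its reflection from the step, $\boldsymbol\kappa_3=(-P_+,q+g)$. Their amplitudes are $i/N_-$ times
\[
1,\qquad Y,\qquad\mu Q_xX/N_+-Y,
\]
respectively. As $\mathrm{Im}\,\zeta\ge c$, we have $\mathrm{Im}\,X<0$, so all three decay at least like $e^{cUx}$. The definition of $X$ gives $P_++P_--Q_x-\sigma=U/(\mu Q_xX)$, and therefore
\begin{gather}
D(\boldsymbol\kappa_2)Y+U=0,\qquad D(\boldsymbol\kappa_3)=0,\nonumber\\
D(\boldsymbol\kappa_1)+UY=UY-UX\,\frac{2P_--\sigma}{Q_x}.\nonumber
\end{gather}
The last expression is $O(U|X|(U+|s|))$. At $U=s=0$, the satellites $\boldsymbol\kappa_1-\mathbf Q$, $\boldsymbol\kappa_2+\mathbf Q$, $\boldsymbol\kappa_3+\mathbf Q$, and $\boldsymbol\kappa_3-\mathbf Q$ have the nonzero denominators $2\mu Q^2$, $2\mu Q^2$, $2\mu g^2$, and $2\mu Q_x^2$. The amplitudes were chosen such that $S_g=0$, and the remaining edge terms are $O(U)$. Equation~(\ref{error}) now yields
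\begin{equation}
\gamma_g(s-g/2)=\frac{i\mu Q_xX(\zeta)}{N_+N_-}+O\big(U+|s||X|\big).
\label{twowave}
\end{equation}
Expanding $P_\pm$, we find
\begin{equation}
\zeta=\eta-\frac{\mu s^2}{U\cos^2\beta}+O\big(U+s^4/U\big).
\label{zeta}
\end{equation}
Setting $s=0$ proves Eq.~(\ref{darwin}).

To carry out the integral in Eq.~(\ref{exact}), we use $|X|\le C/(1+|\zeta|)$ and $|X'|\le C/(1+|\zeta|)^2$, valid for $\mathrm{Im}\,\zeta\ge c$. In particular $|X|\le CU/(U+s^2)$. The remainder in Eq.~(\ref{twowave}) thus integrates to $O(U|\ln U|)$, and so does the error of replacing $i\mu Q_x/N_+N_-$ by $i\tau/2p$. A change of variable $s\to s+O(s^3)$ makes Eq.~(\ref{phase}) exactly quadratic and preserves the form of Eq.~(\ref{zeta}). Dropping the Jacobian, dropping the remainder in Eq.~(\ref{zeta}), and extending the integral to all $s$ each cost $O(U)$, independently of $x$. Finally we insert the Laplace transform~\cite{Watson}
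\[
X(\zeta)=-i\int_0^\infty e^{i\zeta\xi}J_1(\xi)\,\frac{d\xi}{\xi}.
\]
The integral over $s$, regularized by a Gaussian factor that is then removed, equals $e^{-i\pi/4}[\pi k\cos^3\alpha/(x+\ell\xi)]^{1/2}$. This proves Eq.~(\ref{fresnel}).

The result shows that the bound in Eq.~(\ref{angle}) cannot be improved at any angle. Given $k$ and $g$, choose $w=0$, $\mu\ne1$, and $Q_x=2p/\mu$, and adjust $\Delta$ such that $E_B=E$. Then $\tau=1$, and $r_g\to-i$ if we let first $U$ and then $\Gamma/U$ tend to zero. The function $\sqrt{\cos\alpha/\pi kx}$ is therefore the sharp upper bound on the far-field contrast of a refracted fringe.

Several consequences can be tested. For $\Gamma\ll U$ we have $|X|=1$ throughout the gap, so that the far-field contrast has a plateau of width $2U$ whose height gives $T$. Across the plateau $X$ runs from $-1$ through $-i$ to $1$. The refracted fringes thus slide by half a period, the counterpart on the clean surface of the phase shift of $\pi$ imaged on the island~\cite{Repp}. The decay as $x^{-1/2}$ sets in only for $x\gg\ell$. For $x\ll\ell$, Eq.~(\ref{profile}) is independent of $x$ to leading order, and the fringes look like an undamped plane wave. At the center of the gap, again for $\Gamma\ll U$, this level is $|F|\simeq1.39/\sqrt\ell$.

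For NaCl/Cu(111), Ref.~\cite{Repp} reports $m_1=0.40m_e$, $m_2=0.46m_e$, a Fermi wavelength of 3.0 nm on the clean surface, and a pattern with $\Lambda=1.62$ nm whose gap lies 81 meV above the Fermi level. These values give $k=2.29$ nm$^{-1}$ and $\sin\alpha/\sin\beta=0.85$ at the gap. As an illustration, and not as a fit, we assume $\beta=45^\circ$, $w=0$, and $U=20$ meV. The leading-order formulas then give $\alpha\simeq37^\circ$, $T\simeq0.96$, and $\ell\simeq10$ nm, with a contrast of about 14\% near the edge if $\Gamma\ll U$. The refracted fringe should persist down to about 0.24 eV below the Fermi level. Between this threshold and about 0.07 eV below the Fermi level, $P$ is nearly imaginary. There Eq.~(\ref{born}) predicts a crossed pattern of two weak fringes of nearly equal strength.

In optics, the refracted wave is the transmitted part of a single incoming beam. In an STM image, the fringe is selected from all directions by retroreflection, known for gratings as the Littrow condition. For this reason the refractive index $Q/2k$ contains neither the mass nor the band minimum of the overlayer, which enter only through the amplitude. For the same reason, Snell's law alone does not prove that a step is transparent. A barrier $w+2w_1\cos gy$ in front of a uniform overlayer also produces Snell fringes, but the two at $\pm\alpha$ are then equally strong by symmetry. The dominance of one of them at the gap is a signature of waves that have entered the island.

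The lifetime in the overlayer has been kept finite throughout, and we make no claim that the error terms are uniform as $\Gamma\to0$. Damping on the clean terrace has been neglected, so the formulas apply within the phase-relaxation length. Within these limits, Eq.~(\ref{fresnel}) offers a way to determine the transmission of an island edge from images of the bare metal alone.

In summary, we proved that the oblique standing waves outside a periodic or incommensurate overlayer obey Snell's law at all energies above threshold, and we found the sharp upper bound on their far-field contrast. For weak Moir\'e stripes, the refracted wave at the band gap was obtained in closed form as the product of a Fresnel transmission factor and a universal profile.

\begin{thebibliography}{99}
\bibitem{lift}
The coefficients are functions of $x$ and $\theta+\omega y$, where $\theta$ lies on a torus and $\omega$ has rationally independent components. The mean $\langle\cdot\rangle$ is the average over this torus. Give $k^2$ a small positive imaginary part $\varepsilon$ on the clean side, and let $\psi(x,y;\theta)$ be the Green function of $H-E$ with its source at $(x',0)$, $x'>0$. The transform $\int e^{-iqy}\psi(x,y;\theta-\omega y)\,dy$ solves the same equation with $\partial_y\to iq+\omega\cdot\partial_\theta$ and with a source independent of $\theta$. For $x>0$ we subtract the hard-wall solution, whose normal derivative at $x=0$ is $e^{ip(q)x'}$. By Eq.~(\ref{source}), the remainder has the Fourier coefficients $\gamma_h(q)e^{ip(q)x'+ip(q+h)x}$ in $\theta$. Inverting the transform at $y=0$, $x=x'$, and using $\rho=\mathrm{Im}\,\psi/\pi$, gives Eqs.~(\ref{rho}) and (\ref{exact}), with the series converging in mean square. The limit $\varepsilon\to0$ follows by dominated convergence, because $B_q$ changes by $O(\sqrt\varepsilon)$ in norm. By the ergodic theorem, the Fourier coefficients in $\theta$ are those along the edge for almost every $\theta$, and for every $\theta$ if the edge is periodic.
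\bibitem{bound}
Precisely, $N(t)$ must have no real zero at $E=E_B$ and $\Gamma=0$. This holds whenever $\mathrm{Re}\,w\ge0$, unless $w=0$ and $E_B=Q^2/4$.
\end{thebibliography}

\end{document}
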